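# A short proof that mild mixing and rank one do not imply minimal self-joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika and Robertson answered a question of Thouvenot by constructing a mildly mixing rank-one transformation without minimal self-joinings. We give a short, elementary proof of their theorem. The example is given by one formula, and both properties follow from one counting inequality.

## 1. Introduction

Let $T$ be an invertible measure-preserving transformation of a standard probability space $(X,\mu)$.

- $T$ has **rank one** if, for every measurable set $A$ and every $\varepsilon>0$, there is a Rokhlin tower of measure greater than $1-\varepsilon$ such that $A$ is within $\varepsilon$ of a union of its levels.
- A function $g\in L^2(\mu)$ is **rigid** if $\|g\circ T^{n_i}-g\|_2\to0$ for some sequence with $|n_i|\to\infty$. The map $T$ is **mildly mixing** if only constants are rigid.
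- A **self-joining** is a $T\times T$-invariant measure on $X\times X$ with both marginals $\mu$. Examples are $\mu\otimes\mu$ and the images $\Delta_n$ of $\mu$ under $x\mapsto(x,T^nx)$. The map $T$ has **minimal self-joinings** (MSJ) if it has no other ergodic self-joinings.

**Previous results.** A rank-one transformation has MSJ if it is mixing (King [K2]), if it is partially mixing (King and Thouvenot [KT]), or if it is mildly mixing and has bounded parameters (Ryzhikov [R1]). Thouvenot asked whether mild mixing alone suffices. Chaika and Robertson [CR] proved that it does not. Their 49-page paper contains the only proof I know of, and it is the one cited in the recent account [R2].

We prove their theorem in the following form.

**Theorem.** Let $T$ be the rank-one transformation with building blocks
$$
B_1=0,\qquad B_{k+1}=B_k^{\,2^k}\;1\;B_k^{\,2^k}\;\bigl(B_k\,1^{2a_{k-1}}\bigr)^{2^k},
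$$
where $1$ denotes a spacer, $a_0=0$ and $a_k=|B_1|+\dots+|B_k|$. Then $T$ preserves a probability measure, is mildly mixing, and does not have minimal self-joinings.

**What is borrowed.** The example is a variant of the one in [CR]. The single spacer is Chacon's device [Ch], and stages with two different periods occur in Katok's map (see [F]). Three ideas come from [CR]:

- The difference of the two periods at one stage is the sum of the two periods at the previous one. This is their recursion $\mathsf Q(k+1)=2\mathsf P(k)-\mathsf Q(k)$.
- The joining is a limit of measures $\Delta_n$, as also in [CE]. The times used in [CR] correspond to our $a_k$.
- A rigidity time can be replaced by a multiple and then reduced to earlier stages.

**What is new.** In [CR], each reduction replaces a time by two times. The main work there is to control the resulting tree of times and sets, in a construction with two kinds of stages.

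We instead measure time in units of $a_k$, the *mean* of the two periods $a_k\pm a_{k-1}$. The two reductions of $ma_k$ are then $ma_{k-1}$ and $-ma_{k-1}$. These are equivalent by symmetry, so the tree collapses to a path, and the estimate along the path is a simple product (inequality (5) below). Dirichlet's approximation theorem brings an arbitrary time into a form where this applies.

The same inequality gives the joining. We therefore need neither two kinds of stages, nor a numeration system, nor the ergodicity criterion of [CE].

Besides basic measure theory and Dirichlet's theorem, the proof uses three textbook facts (see [F] and [G]):

1. Rank-one transformations are ergodic.
2. Every sequence of self-joinings has a subsequence that converges on all measurable rectangles to a self-joining.
3. Almost every ergodic component of a self-joining of an ergodic map is a self-joining.

The proof occupies Sections 2–5. Section 6, which is not needed for the Theorem, shows that our joining is ergodic and two-to-one.

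## 2. The construction

Tower $1$ is a single interval. Given tower $k$, of height $h_k=|B_k|$, cut it into $3\cdot2^k$ columns of equal width. Group them into three *thirds*, each of $2^k$ consecutive columns. Add

- one spacer above the last column of the first third;
- $2a_{k-1}$ spacers above each column of the last third.

Stack the columns from left to right to form tower $k+1$. The map $T$ translates each level onto the next.

Since $a_k=h_k+a_{k-1}$, a column together with its spacers has height $a_k+a_{k-1}$ in the last third. In the first two thirds it has height $a_k-a_{k-1}$, apart from the single extra spacer.

We have
$$
a_{k-1}\le 2^{-k}h_k. \tag{1}
$$
Indeed, this holds for $k=1$, and it implies $a_k\le\frac32h_k\le2^{-k-1}h_{k+1}$.

The number of spacers added to tower $k$ is therefore $1+2^{k+1}a_{k-1}\le3h_k$. So this step multiplies the total length by at most $1+2^{-k}$, and the union $X$ of all the towers has finite length. Let $\mu$ be normalized Lebesgue measure on $X$, and let $X_k$ be the union of the levels of tower $k$. The same count gives
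$$
\mu(X\setminus X_k)\le2^{1-k},\qquad a_{k+1}\le a_k+(3\cdot2^k+3)h_k\le5\cdot2^ka_k. \tag{2}
$$

Let $\mathcal P_k$ be the partition of $X$ into the levels of tower $k$ and the set $X\setminus X_k$. Each $\mathcal P_{k+1}$ refines $\mathcal P_k$. The levels are intervals whose lengths tend to $0$, so these partitions generate the $\sigma$-algebra. Thus $T$ has rank one, and is ergodic.

For $x\in X_k$, let $\ell_k(x)\in\{0,\dots,h_k-1\}$ be the number of its level. For $u\in\mathbb Z$ put
$$
X_k(u)=\{x\in X_k:\ 0\le\ell_k(x)+u<h_k\}.
$$
The map $T^u$ sends $X_k(u)$ onto $X_k(-u)$, adding $u$ to $\ell_k$. By (2),
$$
\mu\bigl(X\setminus X_k(u)\bigr)\le |u|/h_k+2^{1-k}. \tag{3}
$$

## 3. The counting inequality

Fix $J\ge1$ and a symmetric function $F:X\times X\to[0,1]$ that is constant on each rectangle $A\times B$ with $A,B\in\mathcal P_J$. Define
$$
D(u)=\int_XF(x,T^ux)\,d\mu,\qquad E_k(u)=\int_{X_k(u)}F(x,T^ux)\,d\mu .
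$$
The symmetry of $F$ and (3) give
$$
E_k(-u)=E_k(u),\qquad D(u)-|u|/h_k-2^{1-k}\le E_k(u)\le D(u). \tag{4}
$$

**Lemma 1.** Let $k\ge J$, $1\le m\le2^k$ and $t\in\mathbb Z$. Put $\theta=m2^{-k}$ and $v=ma_{k-1}$. Then
$$
E_{k+1}(ma_k+t)\ \ge\ \frac{2(1-\theta)}3E_k(t+v)+\frac{1-\theta}3E_k(t-v)+\frac\theta3E_k(t+v-1).
$$

*Proof.* Write $n=ma_k+t$. Consider columns $i$ and $i+m$ of tower $k$. Let $d$ be the distance between their bases in tower $k+1$, and put $u=n-d$.

Let $x\in X_k(u)$ lie in column $i$. Moving $n$ levels in tower $k+1$ takes $x$ to level $\ell_k(x)+u$ of column $i+m$. Hence $x\in X_{k+1}(n)$, and $T^nx$ and $T^ux$ lie in the same level of tower $k$. So $F(x,T^nx)=F(x,T^ux)$, and this value depends only on $\ell_k(x)$. Column $i$ therefore contributes at least $E_k(u)/(3\cdot2^k)$ to $E_{k+1}(n)$.

Now sum over the following values of $i$.

| Columns $i$ and $i+m$ | Number of $i$ | $d$ | $u$ |
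|---|---|---|---|
| both in the first third, or both in the second | $2(2^k-m)$ | $ma_k-v$ | $t+v$ |
| both in the last third | $2^k-m$ | $ma_k+v$ | $t-v$ |
| in the first and second third respectively | $m$ | $ma_k-v+1$ | $t+v-1$ |

This gives the stated inequality. ∎

For $t=0$, the lemma and the identity $E_k(-v)=E_k(v)$ give
$$
E_{k+1}(ma_k)\ge(1-m2^{-k})\,E_k(ma_{k-1}).
$$
Iterate this, and use $\prod_{i>j}(1-m2^{-i})\ge1-m2^{-j}$ and $D\ge E_{k+1}$. We obtain
$$
\boxed{\,D(ma_k)\ \ge\ (1-m2^{-j})\,E_{j+1}(ma_j)\,}\qquad(k\ge j\ge J-1,\quad 1\le m\le2^j). \tag{5}
$$

## 4. $T$ does not have minimal self-joinings

For $j\ge1$ let
$$
G_j=\{(x,y)\in X_{j+1}\times X_{j+1}:\ |\ell_{j+1}(x)-\ell_{j+1}(y)|=a_j\}.
$$
Let $G$ be the set of pairs that lie in $G_j$ for all large $j$.

We have $(\mu\otimes\mu)(G_j)\le2/h_{j+1}\to0$. For fixed $n$ and $a_j>|n|$, we also have $\Delta_n(G_j)\le\mu(X\setminus X_{j+1}(n))\to0$. By Fatou's lemma,
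$$
(\mu\otimes\mu)(G)=0\quad\text{and}\quad\Delta_n(G)=0\ \text{ for all }n\in\mathbb Z. \tag{6}
$$

Now apply (5) with $F=\mathbf 1_{G_j}$, $J=j+1$ and $m=1$. Using (1) and (3), we get for all $k\ge j$
$$
\Delta_{a_k}(G_j)\ge(1-2^{-j})\,\mu\bigl(X_{j+1}(a_j)\bigr)\ge1-3\cdot2^{-j}.
$$

Let $\lambda$ be a self-joining that is a limit of a subsequence of $(\Delta_{a_k})$. Each $G_j$ is a finite disjoint union of rectangles, so $\lambda(G_j)\ge1-3\cdot2^{-j}$. By the Borel–Cantelli lemma, $\lambda(G)=1$.

Hence some ergodic component of $\lambda$ is an ergodic self-joining that gives $G$ full measure. By (6), it is neither $\mu\otimes\mu$ nor any $\Delta_n$. ∎

## 5. $T$ is mildly mixing

For a measurable function $f:X\to[0,1]$, put
$$
D_f(u)=\int|f-f\circ T^u|\,d\mu .
$$
This function is even and subadditive:
$$
D_f(u\pm u')\le D_f(u)+D_f(u'). \tag{7}
$$

We first bound $D_f$ from below at times of a special form. We then show that every large time has a controlled multiple of that form.

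**Lemma 2.** Let $(k,m,t)$ run through a sequence of integer triples with
$$
m\to\infty,\qquad m2^{-k}\to0,\qquad t/h_k\to0 .
$$
Then $\liminf D_f(ma_k+t)\ge D_f(1)^2/192$ for every measurable $f:X\to[0,1]$.

*Proof.* We have $|D_f(u)-D_{f'}(u)|\le2\|f-f'\|_1$ for all $u$. By approximation, we may therefore assume that $f$ is $\mathcal P_J$-measurable for some $J$. Section 3 then applies to $F(x,y)=|f(x)-f(y)|$, with $D=D_f$.

Put $\delta=D(1)\le1$. We may assume $\delta>0$. Note that $k\to\infty$. All estimates below are for sufficiently late terms of the sequence.

*Step 1: remove $t$.* Let $v=ma_{k-1}$. By (1), $|t\pm v|/h_k\le|t|/h_k+m2^{-k}\to0$. Keep the first two terms in Lemma 1, and use (4) and (7):
$$
D(ma_k+t)\ge\tfrac13\bigl(D(t+v)+D(t-v)\bigr)-o(1)\ge\tfrac13D(2ma_{k-1})-o(1).
$$

*Step 2: descend.* Choose the integer $j$ with
$$
\delta/8<2m\,2^{-j}\le\delta/4 .
$$
Since $m\to\infty$ and $m2^{-k}\to0$, both $j$ and $k-j$ tend to infinity. By (5),
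$$
D(2ma_{k-1})\ge\tfrac34E_{j+1}(2ma_j).
$$

*Step 3: use the single spacer.* Let $w=2ma_{j-1}$. By (1), $1\le w\le\delta h_j/4$. Apply Lemma 1 to the triple $(j,2m,0)$ and keep the first and third terms. Both coefficients are at least $\delta/24$. By (4) and (7),
$$
\begin{aligned}
E_{j+1}(2ma_j)&\ge\frac\delta{24}\bigl(E_j(w)+E_j(w-1)\bigr)\\
&\ge\frac\delta{24}\Bigl(D(w)+D(w-1)-\frac\delta2\Bigr)-o(1)\ \ge\ \frac{\delta^2}{48}-o(1).
\end{aligned}
$$

Together, the three steps give $D(ma_k+t)\ge\delta^2/192-o(1)$. ∎

**Lemma 3.** Let $N\ge2$ be an integer. Every sufficiently large integer $n$ has a multiple $sn=ma_k+t$, where $s,k,m,t$ are integers with
$$
1\le s\le N^4,\qquad N\le m\le7\cdot2^k/N,\qquad|t|\le2h_k/N .
$$

*Proof.* Choose $k$ with $a_k\le N^2n<a_{k+1}$. If $n$ is large, then $2^k\ge N^3$. Let $p$ be the least positive integer with $pn\ge Na_k$. Then $p\le N^3$, and by (2),
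$$
N\le\frac{pn}{a_k}\le N+\frac n{a_k}\le N+\frac{5\cdot2^k}{N^2}\le\frac{6\cdot2^k}{N^2}.
$$

By Dirichlet's theorem, there are integers $q$ and $m$ with $1\le q\le N$ and $|qpn/a_k-m|\le1/N$. Then $N\le m\le(6\cdot2^k+1)/N$. Take $s=qp$ and $t=sn-ma_k$. By (1), $|t|\le a_k/N\le2h_k/N$. ∎

*Proof of mild mixing.* Let $g$ be rigid. Choose $z$ in the essential range of $g$, and put $f=\min(1,|g-z|)$. Then $D_f(n)\le\|g\circ T^n-g\|_2$.

For each $N\ge2$ there are thus arbitrarily large $n$ with $D_f(n)\le N^{-5}$. Apply Lemma 3 to such an $n$. By (7), the resulting triple $(k,m,t)$ satisfies
$$
D_f(ma_k+t)=D_f(sn)\le N^4D_f(n)\le1/N .
$$

As $N\to\infty$, these triples satisfy the hypotheses of Lemma 2. Hence $D_f(1)=0$, and $f$ is constant by ergodicity. Its essential infimum is $0$, so $g=z$ almost everywhere. ∎

This completes the proof of the Theorem.

## 6. Complement: the joining is ergodic and two-to-one

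In [CR] the limit joining is itself shown to be ergodic. The Theorem does not require this, but it holds here too, in a more precise form. In this section only, we use King's weak closure theorem [K1]: *every measure-preserving map that commutes with a rank-one transformation is a weak limit of its powers.*

**Proposition.** The sequence $\Delta_{a_k}$ converges to an ergodic self-joining. Its conditional measure over almost every $x$ is uniform on two points.

*Proof.* We first show that $G_x=\{y:(x,y)\in G\}$ has at most two points for almost every $x$. By (1), (2) and the Borel–Cantelli lemma, almost every $x$ has the following properties for all large $k$:

- $a_{k-1}\le\ell_k(x)<h_k-a_{k-1}$;
- the column of tower $k$ containing $x$ is neither the first nor the last of its third.

For $y\in G_x$ and large $k$, write $\ell_{k+1}(y)-\ell_{k+1}(x)=\sigma_ka_k$ with $\sigma_k=\pm1$. Adjacent columns in the same third are at distance $a_k-a_{k-1}$ in the first two thirds, and $a_k+a_{k-1}$ in the last. So $\sigma_{k-1}=\sigma_k$ if $x$ lies in the first two thirds, and $\sigma_{k-1}=-\sigma_k$ otherwise. Thus $x$ determines the tail of $(\sigma_k)$ up to one overall sign. Given $x$, that tail determines $y$. Hence $|G_x|\le2$.

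Let $\nu=\int\delta_x\otimes\nu_x\,d\mu(x)$ be any ergodic self-joining with $\nu(G)=1$. The function $(x,y)\mapsto\nu_x(\{y\})$ is invariant. It is therefore $\nu$-almost everywhere constant, with value $1$ or $1/2$.

Suppose the value is $1$. Then $\nu$ is carried by the graph of a measure-preserving map $S$ commuting with $T$. By King's theorem, $T^{n_i}\to S$ weakly for some $(n_i)$. The convergence is strong on $L^2$ because these operators are isometries. By (6), $S$ is not a power of $T$, so $(n_i)$ is unbounded. Passing to a subsequence, we may assume $|n_{i+1}-n_i|\to\infty$. Every function is then rigid along $n_{i+1}-n_i$, contradicting mild mixing.

So $\nu_x$ is uniform on the two points of $G_x$, and $\nu$ is unique. By Section 4, every limit point of $(\Delta_{a_k})$ gives $G$ full measure. Almost all its ergodic components therefore equal $\nu$, and $\Delta_{a_k}\to\nu$. ∎
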